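```latex
\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

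\begin{document}

\title[Modular symbols over the Gaussian primes]{Modular symbols are normally distributed\\ over the Gaussian primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petridis and Risager showed that modular symbols, ordered by the norm $c^2+d^2$ of the lower row, are asymptotically normal. We show that for every subgroup of finite index in $\SL(\Z)$ this remains true when $c^2+d^2$ is required to be prime. We obtain the optimal rate of convergence and, for $\Gamma_0(N)$, a local limit theorem.
\end{abstract}
\maketitle

\section{Introduction}

A prime $p\equiv1\pmod 4$ is a sum of two squares, $p=c^2+d^2$, in essentially one way. Hecke \cite{He} proved that the direction of $(c,d)$ and its residue class to a fixed modulus are equidistributed as $p$ varies. Finer invariants appear when $(c,d)$ is completed to a matrix $\gamma\in\SL(\Z)$ with this lower row. Duke, Friedlander and Iwaniec \cite{DFI} showed that $\Re(\gamma i)$, which equals $\nu/p$ with $\nu^2\equiv-1\pmod p$, is equidistributed modulo one. Friedlander and Iwaniec \cite{FI} found cancellation in the spin of $p$, a Jacobi symbol closely related to the theta multiplier of $\gamma$.

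The invariant studied here is the homology class of $\gamma$. Let $\Gamma$ be a subgroup of finite index in $\SL(\Z)$, congruence or not, and let $f\ne0$ be a holomorphic cusp form of weight $2$ for $\Gamma$, with Petersson norm $\norm f$. For $\gamma\in\Gamma$ put
\[
\langle\gamma,f\rangle=-2\pi i\int_{z_0}^{\gamma z_0}f(z)\,dz,\qquad
\sigma^2=\frac{2\norm f^2}{\vol(\Gamma\backslash\HH)} .
\]
The modular symbol $\langle\gamma,f\rangle$ depends only on the lower row $(c,d)$ of $\gamma$. The main theorem of Petridis and Risager \cite{PR1} says that $\langle\gamma,f\rangle/(2\pi\sigma\sqrt{\log(c^2+d^2)})$, taken over all rows with $c^2+d^2\le T$, tends in law to the standard Gaussian on $\R^2$. We keep only the set
\[
\cR(T)=\{(c,d)\text{ a lower row of }\Gamma:\ c^2+d^2\le T,\ c^2+d^2\text{ is prime}\},
\]
and we write $\mathbb P_T$ for the uniform probability measure on it.

\begin{introtheorem}\label{thA}
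We have $\#\cR(T)\sim C_\Gamma T/\log T$ with $C_\Gamma>0$. Uniformly over all rectangles $R\subset\C$ with sides parallel to the axes, bounded or not,
\[
\mathbb P_T\left(\frac{\langle\gamma,f\rangle}{2\pi\sigma\sqrt{\log(c^2+d^2)}}\in R\right)
=\frac1{2\pi}\int_R e^{-(x^2+y^2)/2}\,dx\,dy+O\left(\frac1{\sqrt{\log T}}\right).
\]
\end{introtheorem}

For the real symbol $X(\gamma)=\int_{z_0}^{\gamma z_0}\Re(f(z)\,dz)$ we can count the primes at which a single value is taken. Let $g_T$ be the density of the centred normal law of variance $\sigma^2\log T$. The group $X(\Gamma)\subset\R$ is either a lattice or dense.

\begin{introtheorem}\label{thB}
Let $\Gamma=\Gamma_0(N)$.
\begin{enumerate}
\item If $X(\Gamma)=\Omega\Z$ with $\Omega>0$, then uniformly for $x\in\Omega\Z$
\[
\mathbb P_T(X=x)=\Omega\,g_T(x)+O\left(\frac{(\log\log T)^2}{\log T}\right).
\]
\item If $X(\Gamma)$ is dense and $I$ is a bounded interval, then uniformly for $x\in\R$
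\[
\mathbb P_T(X\in x+I)=|I|\,g_T(x)+o\big((\log T)^{-1/2}\big).
\]
\end{enumerate}
\end{introtheorem}

Case (i) applies to the newform of an elliptic curve over $\mathbb Q$. The number of rows in $\cR(T)$ at which its real symbol vanishes is therefore asymptotic to a positive multiple of $T(\log T)^{-3/2}$. In particular the error term in Theorem~\ref{thA} is best possible.

Work since \cite{PR1} has mostly followed the conjectures of Mazur and Rubin \cite{MR}, in which the symbols are ordered by $c$. The normal law on average over $c$ is proved in \cite{PR2}. Rates of convergence and equidistribution in residue classes, again on average, can be found in \cite{BD,Co,CN,LS}. Recently zur Verth \cite{zV} restricted $c$ to squarefree values, and Kim and Lee \cite{KL} proved the normal law for each single large $c$. In all of these results $d$ runs over a full system of reduced residues modulo $c$. They do not apply to $\cR(T)$, which has density zero among the rows, and to which each prime contributes at most eight points. To our knowledge no limit law over $\cR(T)$ was known, even without a rate.

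We deduce Theorems \ref{thA} and \ref{thB} from a comparison between primes and all rows which is uniform in a character of $\Gamma$. Identify $\C$ with the space of columns $\R^2$, so that $\SL(\Z)$ acts on $\Z[i]=\Z^2$, and let $\cP$ be the set of primitive vectors. Choose $m,n\ge1$ such that
\begin{equation}\label{unip}
\begin{pmatrix}1&m\\0&1\end{pmatrix},\ \begin{pmatrix}1&0\\n&1\end{pmatrix}\in\Gamma,
\end{equation}
and put $N=mn$. For $\Gamma_0(N)$ we take $m=1$ and $n=N$. Call $\Phi:\Z[i]\to\C$ \emph{admissible} if $|\Phi|\le1$, $\Phi$ vanishes outside $\cP$, and
\[
\Phi(\gamma\xi)=\chi(\gamma)\Phi(\xi)\qquad(\gamma\in\Gamma)
\]
for some unitary character $\chi$ of $\Gamma$ which is trivial on the two matrices \eqref{unip}.

\begin{introtheorem}\label{thC}
There is a constant $C_N>0$ such that, for every admissible $\Phi$,
\[
\sum_{|\varpi|^2\le T}\Phi(\varpi)=\frac{C_N}{\log T}\sum_{\substack{|\xi|^2\le T\\(|\xi|^2,N)=1}}\Phi(\xi)
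+O\left(\frac{T(\log\log T)^2}{(\log T)^2}\right).
\]
Here $\varpi$ runs over the Gaussian primes, and the implied constant depends only on $\Gamma$, $m$ and $n$.
\end{introtheorem}

We detect primes by the sieve of \cite{DFI}, which asks for linear sums up to level $T^{1/2}$ and bilinear sums up to $T^{1/3}$. A spectral treatment of the bilinear sums would involve the characters $\chi(z_1\gamma z_1^{-1})\overline\chi(z_2\gamma z_2^{-1})$, $z_1,z_2\in\Z[i]$, on groups of growing level, and we know no uniform spectral gap for these. We proceed instead by subtracting from $\Phi$ a local mean. In $\Phi(zw)$ we then write $w=\gamma v$ with $v$ very short, and use positivity to replace $z\gamma$ by an arbitrary integer matrix. This step is in the spirit of Burgess's method, and of the way in which Grimmelt and Merikoski \cite{GM} separate the Heegner points from the cusp. Afterwards only the original character $\chi$ is left, and the theorem of Bourgain and Varj\'u \cite{BV} applies. The local mean is expanded in Hecke characters. Its coefficients are bounded by an argument of Venkatesh \cite{Ve}, and large values of sums over primes are controlled by high moments, as in \cite{MaR}.

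We do not obtain a local limit theorem for the complex symbol $\langle\gamma,f\rangle$. Our argument would give one if the error in Theorem \ref{thC} were $o(T/(\log T)^2)$. As in \cite{DFI}, the obstacle lies in the products of two primes of nearly equal size.

\section{Finding cancellation in residue classes using expansion}\label{sec2}

In Sections \ref{sec2}--\ref{sec5} the function $\Phi$ is admissible, and no constant depends on $\Phi$ or $\chi$. The letter $\delta$ denotes a small positive constant, which we decrease finitely many times. We write $G=\SL(\R)$ and $[\xi,\eta]=\det(\xi\,|\,\eta)=\Im(\bar\xi\eta)$. Multiplication by $z\in\Z[i]$ is an integer matrix of determinant $|z|^2$. Discs and annuli are centred at $0$. We fix a smooth even function $\omega\ge0$, supported in $[-1,1]$, with integral $1$, and we put
\[
g_{\theta,\lambda}=e^{i\theta}\diag(\lambda^{-1/2},\lambda^{1/2})\in G .
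\]
Non-parallel integer vectors have determinant at least $1$ in absolute value. This has two consequences, which we use without comment. The arguments of the $\xi\in\cP$ with $|\xi|^2\le Y$ are $1/Y$-spaced, and a symmetric convex set of area $Y$ contains $O(1+Y)$ points of $\cP$.

Let $\varrho$ be the density in $\R^2$ of the primitive vectors lying in a given primitive class modulo $N$. If $N\mid Q$ and $\psi$ is a function on $\cP$ which is periodic modulo $Q$, let $\psi^\natural(\xi)$ be the mean of $\psi$ over the primitive classes modulo $Q$ which are congruent to $\xi$ modulo $N$.

We shall use the decay of matrix coefficients in the following form \cite{CHH}. Let $\rho$ be a unitary representation of $G$ such that the Laplacian on the $\mathrm{SO}(2)$-fixed vectors has spectrum in $[\lambda_*,\infty)$, where $\lambda_*>0$. Then
\begin{equation}\label{decay}
|\langle\rho(g)v_1,v_2\rangle|\ll\norm g^{-\delta}\,\mathsf S(v_1)\,\mathsf S(v_2),\qquad \mathsf S(v)=\norm v+\norm{\partial_\theta v},
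\end{equation}
where $\partial_\theta$ generates $\mathrm{SO}(2)$ and the constants depend only on $\lambda_*$.

\begin{lemma}\label{classes}
Let $\psi$ be periodic modulo $Q$ with $|\psi|\le1$. Let $\cC$ be a convex set which some element of $\Gamma$ maps into the disc of radius $R\ge2$. Then, for every $\xi_0\in\cP$,
\begin{align}
\sum_{\xi\in\cP\cap\cC,\ \xi\equiv\xi_0\,(N)}\psi(\xi)&=\varrho\,\psi^\natural(\xi_0)\area(\cC)+O(Q^2R\log R),\label{count}\\
\sum_{\xi\in\cP\cap\cC}\Phi(\xi)\big(\psi(\xi)-\psi^\natural(\xi)\big)&\ll QR^{2-\delta}.\label{cancel}
\end{align}
\end{lemma}

\begin{proof}
By equivariance we may assume that $\cC$ lies in the disc. Then \eqref{count} follows from M\"obius inversion in each class modulo $Q$.

Let $\Lambda$ be the group generated by the matrices \eqref{unip}. Its closure in $\SL(\widehat\Z)$ is the product of the closed groups generated by the upper and lower unipotent matrices with entries in $m\Z_p$ and $n\Z_p$ respectively. For $p\nmid N$ this group is $\SL(\Z_p)$. For $p\mid N$, the triangular factorization of
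$\left(\begin{smallmatrix}1&m\\0&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&0\\nx&1\end{smallmatrix}\right)$
shows that it contains $\diag(1+Nx,(1+Nx)^{-1})$ for all $x\in\Z_p$, and hence every matrix congruent to $1$ modulo $N$. So the image of $\Lambda$ modulo $Q$ contains that of $\Gamma(N)$.

Let $\mathcal V$ be the space of functions $\phi$ on the primitive classes modulo $Q$ with $\phi^\natural=0$, with the $\ell^2$ norm. By the above it has no nonzero $\Lambda$-fixed vector. Bourgain and Varj\'u \cite{BV} proved that the Cayley graphs of the reductions of a finitely generated Zariski dense subgroup of $\SL(\Z)$, modulo all integers, form a family of expanders. Hence each unit vector of $\mathcal V$ is moved a distance $\gg1$ by one of the matrices \eqref{unip}. The same holds in $\chi\otimes\mathcal V$, because $\chi$ is trivial on them.

Let $\rho$ be the representation of $G$ induced from $\chi\otimes\mathcal V$. Its $\mathrm{SO}(2)$-fixed vectors are the equivariant functions $\HH\to\mathcal V$. Apply the Poincar\'e inequality on a fixed connected finite union of fundamental domains which contains one such domain and its images under \eqref{unip}. It shows that an equivariant function of norm one and small energy is close there to a constant vector, which is then almost fixed by both matrices (compare \cite{Br}). This is impossible, so \eqref{decay} holds for $\rho$, uniformly in $Q$ and $\chi$.

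Let $\mathbf e(\xi)\in\mathcal V$ be the orthogonal projection of the point mass at $\xi$ modulo $Q$. For $F\in C_c^1(\R^2)$ the function
\[
\Theta_F(g)=\sum_{\xi\in\cP}\Phi(\xi)F(g^{-1}\xi)\,\mathbf e(\xi)
\]
is a vector in $\rho$. Let $\beta>0$ be small. At a cost $O(R^{2-\beta})$ we replace the indicator of $\cC$ by a function $F$ supported in $R^{1-\beta}\le|u|\le2R$, with $|F|\le1$ and $\nabla F\ll R^{\beta-1}$. Since $\norm\psi\le Q$, it remains to bound $\norm{\Theta_F(1)}$.

Take $\lambda=R^{-2}$ and define $F_\theta$ by $F_\theta(g_{\theta,\lambda}^{-1}u)=F(u)\,\omega((\arg u-\theta)/\lambda)$. These functions are supported in a fixed disc and have angular derivative $O(R^\beta)$. Therefore $\mathsf S(\Theta_{F_\theta})\ll R^\beta$, and
\[
\Theta_F=R^2\int_0^{2\pi}\rho(g_{\theta,\lambda})\,\Theta_{F_\theta}\,d\theta .
\]
Pair this identity with a unit vector of $\mathcal V$ times a bump of mass one and radius $\eps$ at $1\in G$. The function $\Theta_F$ varies by $O(\eps R^{2+\beta})$ on the support of the bump, so \eqref{decay} gives
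$\norm{\Theta_F(1)}\ll R^{2+\beta}(\eps+\eps^{-3}R^{-\delta})$.
We choose $\eps=R^{-\delta/4}$ and $\beta=\delta/8$, and rename $\delta$.
\end{proof}

We shall apply the lemma inside very thin rectangles. For $0<\lambda\le1\le Y$, call a direction $\theta$ \emph{$(\lambda,Y)$-good} if the lattice $g_{\theta,\lambda}^{-1}\Z^2$ has no nonzero vector shorter than $1/Y$, and \emph{bad} otherwise.

\begin{lemma}\label{good}
If $\theta$ is $(\lambda,Y)$-good, there is a $\gamma\in\Gamma$ with $\norm\gamma\ll Y\lambda^{-1/2}$ such that, for all $r>0$, the matrix $\gamma^{-1}$ maps $e^{i\theta}([-r,r]\times[-r\lambda,r\lambda])$ into a disc of radius $O(Yr\sqrt\lambda)$. The set of bad directions has measure $O(Y^{-2})$, and it contains $O(\eps^{-1}Y^{-2})$ points of any $\eps$-spaced set with $\eps\ll\lambda$.
\end{lemma}

\begin{proof}
For good $\theta$ the lattice has a basis of vectors of length $O(Y)$. As $\Gamma$ has finite index, there is a $\gamma\in\Gamma$ with $\norm{\gamma^{-1}g_{\theta,\lambda}}\ll Y$. This gives the first claim. A bad $\theta$ lies within $O(\sqrt\lambda/(Y|v|))$ of the argument of an integer vector $v$ with $0<|v|\le1/(Y\sqrt\lambda)$. These intervals number $O(\lambda^{-1}Y^{-2})$ and have total length $O(Y^{-2})$.
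\end{proof}

\section{Decay of angular Fourier coefficients}

We next show that $\Phi$ does not correlate with a Hecke character of large frequency. The idea, taken from \cite{Ve}, is to cut a large circle into short arcs and to use the equidistribution of these arcs.

\begin{lemma}\label{fourier}
Let $h$ be a $C^1$ function supported in $[1/2,2]$. For $\xi_0\in\cP$ and integers $1\le|k|\le T$,
\[
\sum_{\xi\equiv\xi_0\,(N)}\Phi(\xi)\,h\big(|\xi|/\sqrt T\big)\,e^{-ik\arg\xi}\ll\norm h_{C^1}T|k|^{-\delta}.
\]
\end{lemma}

\begin{proof}
We may assume that $\norm h_{C^1}=1$ and that $|k|$ is large. Let $1\le R\le|k|^{1/2}$, $\lambda=R/|k|$ and $Y=\lambda T\ge R$. Put
\[
F(p,pq)=h(p/\sqrt Y)\,\omega(q)\,e^{-ik\lambda q},\qquad
\Theta(g)=\sum_{\xi\equiv\xi_0\,(N)}\Phi(\xi)F(g^{-1}\xi).
\]
With $\phi=\arg\xi-\theta$ we have
$F(g_{\theta,\lambda}^{-1}\xi)=h(|\xi|\cos\phi/\sqrt T)\,\omega(\lambda^{-1}\tan\phi)\,e^{-ik\tan\phi}$.
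The sum in the lemma is therefore
\begin{equation}\label{arcs}
\frac1\lambda\int_0^{2\pi}\Theta(g_{\theta,\lambda})e^{-ik\theta}\,d\theta+O(TR\lambda^2).
\end{equation}

Let $\Gamma'=\Gamma\cap\Gamma(N)$. Then $|\Theta|^2$ is a function on $\Gamma'\backslash G$. It is $O(Y^2)$, and its first Lie derivatives are $O(RY^2)$. We claim that
\begin{equation}\label{circle}
\int_0^{2\pi}|\Theta(g_{\theta,\lambda})|^2\,d\theta\ll\int_{\Gamma'\backslash G}|\Theta|^2+RY^2\lambda^{\delta}.
\end{equation}
This is the thickening argument of \cite{EM}. Every $g$ which moves $i\in\HH$ by less than $\eps$ can be written as $e^{i\theta}b$, with $b$ triangular and $g_{0,\lambda}^{-1}bg_{0,\lambda}=1+O(\eps)$. So the mean of $|\Theta(gg_{0,\lambda})|^2$ over these $g$ differs from the mean over the circle by $O(\eps RY^2)$. By \eqref{decay} in $L^2_0(\Gamma'\backslash G)$, it differs from the mean over $\Gamma'\backslash G$ by $O(\eps^{-1}\lambda^{\delta/2}RY^2)$. Optimizing $\eps$ and renaming $\delta$ gives \eqref{circle}.

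We expand $\int|\Theta|^2$ and unfold it over the $\Gamma'$-orbits of pairs $(\xi,\xi')$. The pairs $\xi'=\pm\xi$ contribute $O(Y)$. There are $O(|c|)$ orbits with $[\xi,\xi']=c\ne0$, and each contributes a bounded multiple of
\[
\frac1{|c|}\iint h\Big(\frac p{\sqrt Y}\Big)\overline h\Big(\frac{p'}{\sqrt Y}\Big)\,(\omega*\omega)\Big(\frac c{pp'}\Big)\,e^{ik\lambda c/(pp')}\,dp\,dp'.
\]
The double integral vanishes for $|c|>8Y$. One integration by parts shows that it is $O(Y\min(1,Y/(R|c|)))$. Hence $\int|\Theta|^2\ll Y^2R^{-1/2}$. By \eqref{arcs} and \eqref{circle} our sum is $\ll T(R^{-1/2}+R\lambda^\delta)^{1/2}+TR\lambda^2$, and we take $R=|k|^{\delta/4}$.
\end{proof}

\section{Estimating linear and bilinear sums}

We now fix $\delta<1/2$ for which Lemmas \ref{classes} and \ref{fourier} hold, and then a sufficiently large constant $A$. Let $T$ be large and put
\[
\cL=\log T,\qquad H=\cL^A,\qquad L=H^A,\qquad E=L^A,\qquad Z=E^A .
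\]
For $D\ge1$ and non-parallel $\xi,\eta\in\R^2$ consider the kernel
\[
\kappa_{\xi,\eta}(u)=\frac LD\,\omega\Big(\frac{[\xi,u]}D\Big)\,\omega\Big(L\Big(\frac{[u,\eta]}{[\xi,\eta]}-1\Big)\Big).
\]
It has integral $1$ and is concentrated near $\xi$. It is a superposition, of total weight $O(L/D)$, of indicators of parallelograms, and these lie in one symmetric parallelogram of area $O(D)$. For $\xi\in\cP$ we define the local mean
\begin{equation}\label{mean}
\Phi_D(\xi;\eta)=\frac1\varrho\sum_{u\equiv\xi\,(N)}\Phi(u)\,\kappa_{\xi,\eta}(u),
\end{equation}
and we put $\Phi_D=0$ for the other $\xi\in\Z[i]$. Then $\Phi_D\ll L$, and for $\gamma\in\Gamma$
\begin{equation}\label{props}
\begin{gathered}
\Phi_D(\gamma\xi;\gamma\eta)=\chi(\gamma)\Phi_D(\xi;\eta),\\
\Phi_D(\xi;\eta)-\Phi_D(\xi;\eta')\ll L^2D\left|\frac{[\eta,\eta']}{[\xi,\eta][\xi,\eta']}\right|.
\end{gathered}
\end{equation}
The second property holds because $[u,\eta]/[\xi,\eta]-[u,\eta']/[\xi,\eta']$ is, up to sign, the last fraction times $[\x,u]$, where $\x=\xi$. Let $\Phi_D^*$ be the point of the closed disc of radius $2$ nearest to $\Phi_D$. It also satisfies \eqref{props}.

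Our model for $\Phi$ is the coarse mean $\Phi^\flat(\xi)=\Phi_{T/Z}(\xi;i\xi)$. For $|\xi|^2\asymp T$ its kernel is supported in a rectangle with sides $\asymp\sqrt T/L$ and $\asymp\sqrt T/Z$, so that $\Phi^\flat(\xi)\ll1$. The sequence to be sifted is
\[
\Psi=(\Phi-\Phi^\flat)1_{\cS},\qquad \cS=\{\xi: T<|\xi|^2\le2T\}.
\]

For the rest of this section let
\[
Z\le M\le T^{1/2}/Z,\qquad W=2T/M,\qquad D=M/E\ge E^{A-1}.
\]
We consider coefficients $a_z$, $b_w$ on $\Z[i]$, bounded by $1$, with $a_z$ supported on $M<|z|^2\le2M$. We always assume that we are in one of two cases:
\begin{itemize}
\item[(I)] $M\ge T^{1/4}$ and $b$ is the indicator of an annulus;
\item[(II)] $M\le T^{1/3}/Z$ and $a$ is supported on Gaussian primes.
\end{itemize}
All the functions that we sum vanish at $zw$ unless $zw\in\cP$. We may therefore restrict $z$ and $w$ to $\cP$, and we do so.

The first lemma is an orthogonality relation. Let $\eta_0=1+i\lceil H^2\rceil$, which is not parallel to any $v\in\cP$ with $|v|\le H^2$. For such $v$, and for an integer matrix $B$ of positive determinant, put
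\[
\varphi_B(v)=\Phi(Bv)-\Phi_D^*(Bv;B\eta_0).
\]
Then $|\varphi_B|\le3$ and $\varphi_{\gamma B}=\chi(\gamma)\varphi_B$ for $\gamma\in\Gamma$. Fix a smooth $J\ge0$, supported in $[1/2,4]$ and equal to $1$ on $[1,2]$, and set
\[
C(v,v')=\sum_{\Gamma B}J\Big(\frac{\det B}M\Big)\,\varphi_B(v)\overline{\varphi_B(v')} .
\]
This sum over cosets has $O(M^2)$ nonzero terms.

\begin{lemma}\label{gram}
If $v$ and $v'$ are not parallel, then $C(v,v')\ll M^2/H$.
\end{lemma}

\begin{proof}
Let $\Delta=[v,v']$, so that $1\le|\Delta|\le H^4$, and let $S=|\Delta|M$. Put $\xi=Bv$ and $\xi'=Bv'$. By \eqref{props} we may replace $B\eta_0$ by $\xi'$ in $\varphi_B(v)$, and by $\xi$ in $\varphi_B(v')$. The total error is $O(M^2L^2H^4/E)$.

We may take $\xi'$ in a fixed finite set of representatives for $\Gamma\backslash\cP$. Fix one of them, and a vector $\xi^*$ with $[\xi^*,\xi']=1$. We use the coordinates $u=c(u)(x(u)\xi'+\xi^*)$. The stabilizer of $\xi'$ in $\Gamma$ acts by translations of $x$. Choose $j\in C_c^\infty(\R)$ whose translates under this action sum to $1$. Let $\psi(\xi)$ be the indicator of the condition that $B=(\xi\,|\,\xi')(v\,|\,v')^{-1}$ is integral; it is periodic modulo $Q=N|\Delta|$. The contribution of $\xi'$ is
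\begin{equation}\label{gramsum}
\sum_{\xi\in\cP}\psi(\xi)F(\xi)\big(\Phi(\xi)-\Phi_D^*(\xi;\xi')\big),
\end{equation}
where
\[
F(u)=J\Big(\frac{c(u)}{\Delta M}\Big)\,j(x(u))\,\overline{\big(\Phi(\xi')-\Phi_D^*(\xi';u)\big)} .
\]
As $S\le H^4M$, it is enough to show that \eqref{gramsum} is $O(S^2/L)$.

All points occurring below satisfy $|u|\asymp|c(u)|\asymp S$. Write $\kappa_\xi=\kappa_{\xi,\xi'}$. If $\kappa_\xi(u)\ne0$, then $c(u)/c(\xi)=1+O(1/L)$ and $x(u)-x(\xi)\ll D/S^2$. By \eqref{props} the last factor of $F$ is a function of $x(u)$ with Lipschitz constant $O(L^2D)$, and $L^2D^2/S^2\le L^2/E^2$. Hence
\begin{equation}\label{slow}
F(u)-F(\xi)\ll1/L\quad\text{if }\kappa_\xi(u)\ne0.
\end{equation}
In the unimodular coordinates $[\xi,u]$ and $c(\xi)/c(u)$ for $\xi$, we see that $\xi\mapsto\kappa_\xi(u)$ is also a superposition of indicators of parallelograms, of total weight $O(L/D)$, and that
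\begin{equation}\label{dual}
\int\kappa_\xi(u)\,d\xi=1+O(1/L).
\end{equation}

Call a point good if its argument is $(D/S^2,E)$-good. By Lemma \ref{good}, the bad points in our region have area $O(S^2/E^2)$, and $O(S^2/E^2)$ of them lie in $\cP$. The sum of the kernel over $\cP$, in either variable, is always $O(L)$. So the bad points contribute $O(S^2/L)$ at each step below. If one variable is a good point, Lemma \ref{classes} applies to the sum over the other with $R\ll E\sqrt D$. The resulting error is $O(LQ^2E^2D^{-\delta/2})=O(1/L)$. In particular $|\Phi_D(\xi;\xi')|\le2$ for good $\xi$, so we may replace $\Phi_D^*$ by $\Phi_D$ in \eqref{gramsum}.

By \eqref{slow}, \eqref{count} and \eqref{dual},
\begin{align*}
\sum_{\xi\in\cP}\psi(\xi)F(\xi)\Phi_D(\xi;\xi')
&=\sum_{u\in\cP}\Phi(u)\,\frac1\varrho\sum_{\xi\in\cP,\ \xi\equiv u\,(N)}\psi(\xi)F(\xi)\kappa_\xi(u)\\
&=\sum_{u\in\cP}\Phi(u)\psi^\natural(u)F(u)+O(S^2/L).
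\end{align*}
Up to $O(S^2/L)$, the sum \eqref{gramsum} is thus equal to
\[
\sum_{u\in\cP}\Phi(u)(\psi-\psi^\natural)(u)F(u)
=\int F(\xi)\sum_{u\in\cP}\Phi(u)(\psi-\psi^\natural)(u)\,\kappa_\xi(u)\,d\xi+O(S^2/L),
\]
where we used \eqref{slow} and \eqref{dual} again. For good $\xi$ the inner sum is $O(1/L)$ by \eqref{cancel}.
\end{proof}

In the next two lemmas we assume also that $W/4\le|w|^2\le W$ on the support of $b$, and that $T\le|zw|^2\le3T$ whenever $a_zb_w\ne0$.

\begin{lemma}\label{rough}
Let $\Psi_1(\xi)=\Phi(\xi)-\Phi_D^*(\xi;i\xi)$. Then $\sum_{z,w}a_zb_w\Psi_1(zw)\ll TH^{-1/20}$.
\end{lemma}

\begin{proof}
Let $r_2(l)$ be the number of Gaussian integers of norm $l$. Since $\sum_{l\le2M}r_2(l)^2\ll M\cL$, we may discard the $z$ with $r_2(|z|^2)>H^{1/10}$. Put $j=1$ in case (I) and $j=2$ in case (II), so that $M^j\le W/Z$. Define
\[
\Sigma_1=\sum_{z_1}\Big|\sum_w\Psi_1(z_1w)\Big|,\qquad
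\Sigma_2=\sum_{z_1,z_2}\Big|\sum_w\Psi_1(z_1w)\overline{\Psi_1(z_2w)}\Big|.
\]
Here $w$ runs over the given annulus if $j=1$, and over $W/4\le|w|^2\le W$ if $j=2$. Using Cauchy's inequality in case (II), we see that it suffices to prove
\begin{equation}\label{goal}
\Sigma_j\ll M^jWH^{-1/4}.
\end{equation}

Divide the annulus into $O(W/H)$ equal sectors of angle between $\lambda/2$ and $\lambda=H/W$. Each contains $O(H)$ primitive points. The sectors whose initial direction is not $(\lambda,H)$-good contain $O(W/H^2)$ primitive points in all, and we discard them. For each remaining nonempty sector, Lemma \ref{good} gives a $\gamma$ with $\norm\gamma^2\ll WH$ such that the primitive points of the sector form a set $\gamma P$ with $P\subset\{v\in\cP:|v|\le H^2\}$.

We call $P$ the pattern of the sector. It is cut out of a fixed set of $O(H^4)$ points by four polynomial inequalities of degree at most two. One such inequality can cut $O(l^6)$ different subsets out of $l$ points, so there are $O(H^{96})$ patterns. Let $\mathcal A_P$ be the set of the $\gamma$ attached to sectors with pattern $P$. These $\gamma$ are distinct, because $\gamma P$ determines the sector, and $\sum_P\#\mathcal A_P\ll W/H$.

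If $w=\gamma v$, then $|\gamma\eta_0|\ll H^3|w|$ and $|[z\gamma v,z\gamma\eta_0]|\ge M$. So \eqref{props} gives
\[
\Psi_1(zw)=\varphi_{z\gamma}(v)+O(L^2H^3/E),
\]
and this error is negligible for \eqref{goal}. Put
\[
S_P(B)=\sum_{v\in P}\varphi_B(v),\qquad S_P(B_1,B_2)=\sum_{v\in P}\varphi_{B_1}(v)\overline{\varphi_{B_2}(v)} .
\]
Below, $\mathbf B$ runs over $j$-tuples of cosets $\Gamma B$ with determinants in $(M,2M]$. Inserting the weights $J$, expanding the square and applying Lemma \ref{gram}, we get
\begin{equation}\label{complete}
\sum_{\mathbf B}|S_P(\mathbf B)|^2\le\sum_{v,v'\in P}|C(v,v')|^j\ll HM^{2j}.
\end{equation}
For a $j$-tuple $\mathbf z$, let $r_{\mathbf z}(\mathbf B)$ be the number of $\gamma\in\mathcal A_P$ for which $\mathbf z\gamma$ represents $\mathbf B$. For given $\mathbf B$, at most $H^{1/5}$ tuples $\mathbf z$ have the right norms. Cauchy's inequality and \eqref{complete} now give
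\begin{equation}\label{CS}
\sum_{\mathbf z}\sum_{\gamma\in\mathcal A_P}|S_P(\mathbf z\gamma)|\ll H^{3/5}M^j\Big(\sum_{\mathbf z,\mathbf B}r_{\mathbf z}(\mathbf B)^2\Big)^{1/2}.
\end{equation}

It remains to count coincidences. An integer matrix $g$ acts on $\C$ by $u\mapsto(pu+q\bar u)/2$, with $p,q\in\Z[i]$ and $|p|^2-|q|^2=4\det g$. Conjugation by $z$ replaces $q$ by $qz/\bar z$. Suppose that $\Gamma z\gamma'=\Gamma z\gamma$, and let $g=\gamma'\gamma^{-1}$. Then $zgz^{-1}$ is integral, so $\bar z\mid qz$. As $z$ is primitive, this implies $\bar z\mid2q$. Only four elements of $\SL(\Z)$ have $q=0$. Writing $\tau$ for the number of divisors in $\Z[i]$, we obtain
\begin{equation}\label{coinc}
\sum_{\mathbf z,\mathbf B}r_{\mathbf z}(\mathbf B)^2\ll M^j\,\#\mathcal A_P+\sum_{\gamma,\gamma'\in\mathcal A_P,\ q\ne0}\tau(2q)^2 .
\end{equation}

To bound the large values of $\tau$, we sum over all pairs with $\norm\gamma^2,\norm{\gamma'}^2\le R$, where $R\asymp WH$. A given $g$ comes from $O(R/\norm g)$ such pairs. Indeed, $\gamma i$ is then within hyperbolic distance $\log R+O(1)$ of both $i$ and $g^{-1}i$, and hence within $\log(R/\norm g)+O(1)$ of their midpoint. For $q\ne0$ we have $\norm g\asymp|q|$. If $d(l)$ is the ordinary divisor function, it follows that for fixed $s$
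\[
\sum_{\gamma,\gamma',\ q\ne0}\tau(2q)^{s}\ll R\sum_{l\ll R^2}\frac{r_2(l)\,r_2(l+4)\,d(l)^{2s}}{\sqrt l}\ll R^2\cL^{O_s(1)} .
\]
Taking $s=6002$, we see that the pairs with $\tau(2q)^2>H^{1/10}$ contribute $O(R^2H^{-300}\cL^{O(1)})$ to \eqref{coinc}, which is $O(W^2H^{-200})$. So \eqref{coinc} is
\[
\ll M^jW+H^{1/10}(\#\mathcal A_P)^2+W^2H^{-200}.
\]
Summing \eqref{CS} over the patterns gives the bound
\[
H^{3/5}M^jW\big(H^{96}Z^{-1/2}+H^{-19/20}+H^{-4}\big),
\]
which proves \eqref{goal}.
\end{proof}

\begin{lemma}\label{smooth}
Let $\Psi_2(\xi)=\Phi_D(\xi;i\xi)-\Phi^\flat(\xi)$. Then $\sum_{z,w}a_zb_w\Psi_2(zw)\ll T/L$.
\end{lemma}

\begin{proof}
Fix the classes of $z$ and $w$ modulo $N$, and with them the class $\xi_0$ of $zw$, which we may assume to be primitive. Summing over $u\equiv\xi_0$ in \eqref{mean} extends $\Psi_2$ from the primitive points of this class to a smooth function $\widetilde\Psi(re^{i\theta})$. Put $K=T/D=WE/2$. For $r^2\asymp T$, differentiation of the kernel gives
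\begin{equation}\label{derivs}
\widetilde\Psi\ll L,\qquad r\,\partial_r\widetilde\Psi\ll L^2,\qquad\partial_\theta\widetilde\Psi\ll LK .
\end{equation}

For $z,w\in\cP$, the product $zw$ is primitive exactly when $\bar z$ and $w$ are coprime. We detect this by M\"obius inversion. Common divisors of norm greater than $L^2$ contribute $O(T/L)$. We also split $|z|$ and $|w|$ into ranges of relative length $L^{-3}$ and freeze $r=|zw|$ in each pair of ranges, which costs $O(T/L)$. This leaves $O(L^8)$ sums of the form
\begin{equation}\label{hecke}
\sum_{k\in\Z}c_k\,\hat a(k)\,\hat b(k),\qquad \hat a(k)=\sum_za_ze^{ik\arg z},\quad\hat b(k)=\sum_wb_we^{ik\arg w}.
\end{equation}
Here $a$ and $b$ have been restricted to subsets of their supports, and the $c_k$ are the Fourier coefficients of $\theta\mapsto\widetilde\Psi(t_0\sqrt Te^{i\theta})$ for some $1\le t_0\le\sqrt3$.

By definition,
\[
c_k=\frac1T\sum_{u\equiv\xi_0\,(N)}\Phi(u)\,e^{-ik\arg u}\,(h_K-h_Z)\big(|u|/\sqrt T\big),
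\]
where
\[
h_Y(t)=\frac{LY}{2\pi\varrho}\int_{-\pi}^{\pi}\omega(Ytt_0\sin\phi)\,\omega\Big(L\Big(\frac{t\cos\phi}{t_0}-1\Big)\Big)e^{ik\phi}\,d\phi .
\]
For $Y\ge Z$ the function $h_Y$ is supported in $[1/2,2]$ and has $C^1$ norm $O(L^2)$. Moreover
\[
h_Y(t)=\frac{L\,\omega(L(t/t_0-1))}{2\pi\varrho\,tt_0}+O\Big(\frac{L^2(1+|k|)}Y\Big).
\]
We use this formula for $|k|\le\sqrt Z$, and Lemma \ref{fourier} for larger $|k|$. Together with \eqref{derivs} and Parseval's identity, this gives
\begin{equation}\label{ck}
c_k\ll L^2(Z+|k|)^{-\delta/2}\quad(|k|\le T),\qquad\sum_k|c_k|^2\Big(1+\frac{k^2}{K^2}\Big)\ll L^2 .
\end{equation}

Let $V=Z^{\delta/8}$. We claim that, for $Z\le Y\le T$,
\begin{equation}\label{large}
\#\{|k|\le Y:\ |\hat a(k)|>M/V\}\ll Y^{3\delta/4}.
\end{equation}
In case (II) we may first split the sum so that $z$ lies in a single octant, and is thus determined by its norm. Products of such primes are primitive, and the argument of a product determines its factors. Let $j\ge1$ be least with $(2M)^j\ge Y$. The large sieve inequality for well-spaced points gives
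\[
\sum_{|k|\le Y}|\hat a(k)|^{2j}\ll(2M)^j\cdot j!\,(2M)^j .
\]
So the left side of \eqref{large} is $O((4jV^2)^j)$. Since $4j\le V$ and $Z^j\le ZY\le Y^2$, the claim follows. In case (I) with $Y\le M$, the large sieve gives the bound $O(V^2)$ directly. If $Y>M\ge T^{1/4}$, we apply it to $\hat a^4$. By the divisor bound there are $O(M^4T^\eps)$ tuples for which $z_1\cdots z_4\bar z_5\cdots\bar z_8$ is a positive integer. Hence $\sum_{|k|\le Y}|\hat a(k)|^8\ll M^8T^\eps$, and the left side of \eqref{large} is $O(V^8T^\eps)$. This proves \eqref{large}.

Now split \eqref{hecke} into the block $|k|\le Y=Z$ and the dyadic blocks $Y/2<|k|\le Y$ above it. In each block $\sum|\hat b(k)|^2\ll(Y+W)W$, by the large sieve. If $Y\le KV$, then $Y\le T$, and \eqref{ck} and \eqref{large} give $\sum|c_k\hat a(k)|^2\ll L^4M^2V^{-2}$. Such a block contributes $O(TL^2E^{1/2}V^{-1/2})$. If $Y>KV$, then $\sum|c_k\hat a(k)|^2\ll L^2M^2K^2/Y^2$, and the block contributes $O(TLE^{1/2}(K/Y)^{1/2})$. Thus \eqref{hecke} is $O(T\cL L^2E^{1/2}V^{-1/2})=O(TL^{-9})$.
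\end{proof}

\begin{proposition}\label{bilinear}
In cases \textup{(I)} and \textup{(II)} we have $\sum_{z,w}a_zb_w\Psi(zw)\ll T\cL^{-20}$.
\end{proposition}

\begin{proof}
Split $|z|^2$ into $O(\cL^{20})$ ranges of relative length at most $\cL^{-20}$. In the range which starts at $M'$, replace the condition $zw\in\cS$ by $T<M'|w|^2\le2T$. This affects $O(T\cL^{-20})$ pairs in all, and afterwards each piece satisfies the extra assumptions of Lemmas \ref{rough} and \ref{smooth}. Write
\[
\Phi(\xi)-\Phi^\flat(\xi)=\Psi_1(\xi)+\Psi_2(\xi)+(\Phi_D^*-\Phi_D)(\xi;i\xi).
\]
The last term is $O(L)$. By \eqref{count} and Lemma \ref{good} it vanishes if $\arg\xi$ is $(D/T,E)$-good, and so for all but $O(T/E^2)$ of the $\xi$ with $|\xi|^2\asymp T$. By Cauchy's inequality and the bound $\sum_{|\xi|^2\le3T}\tau(\xi)^2\ll T\cL^3$, it contributes $O(TL\cL^2/E)$. The two lemmas bound the other terms.
\end{proof}

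\section{Summing over primes}\label{sec5}

We first treat small moduli and the model $\Phi^\flat$. Put
\[
U=Z^{3\log\cL},\qquad\phi(N)=\#(\Z[i]/N)^\times,\qquad C_N=\frac4{\pi\varrho\,\phi(N)},
\]
and note that $\log U\ll(\log\cL)^2$.

\begin{lemma}\label{model}
For $0<|z|^2\le U$ we have $\sum_w\Psi(zw)\ll T/(L|z|^2)$. Furthermore
\[
\sum_{\varpi\in\cS}\Phi^\flat(\varpi)=\frac{C_N}{\cL}\sum_{\xi\in\cS,\ (|\xi|^2,N)=1}\Phi(\xi)+O(T\cL^{-2}).
\]
\end{lemma}

\begin{proof}
For a primitive class $\xi_0$ modulo $N$, extend $\Phi^\flat$ to a smooth function $\Phi^\flat_{\xi_0}$ as in the proof of Lemma \ref{smooth}. On $\cS$ this function is bounded and has gradient $O(Z/\sqrt T)$. For its kernel, the substitution $\xi=u/\zeta$ gives $\int\kappa_{\xi,i\xi}(u)\,d\xi=1+O(1/L)$, where the integral is over $|\xi|^2\asymp T$. On the support we have $|\xi|/|u|=1+O(1/L)$. Therefore
\begin{equation}\label{integral}
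\varrho\int_{\cS}\Phi^\flat_{\xi_0}=\sum_{u\in\cS,\ u\equiv\xi_0\,(N)}\Phi(u)+O(T/L).
\end{equation}
Cut $\cS$ into $O(Z^4)$ polar boxes of diameter at most $\sqrt T/Z^2$. Each box is a difference of two convex sets, and $\Phi^\flat_{\xi_0}$ varies on it by $O(1/Z)$.

Let $\psi$ be the indicator of $z\mid\xi$. It is periodic modulo $Q=N|z|^2=T^{o(1)}$, and $\psi^\natural\ll|z|^{-2}$. Applying \eqref{count} in each box, and then \eqref{integral}, we get
\[
\sum_{\xi\in\cS}\psi(\xi)\Phi^\flat(\xi)=\sum_{\xi\in\cS}\psi^\natural(\xi)\Phi(\xi)+O\Big(\frac T{L|z|^2}\Big).
\]
The first claim now follows from \eqref{cancel}.

For the second we use Hecke's theorem with the classical error term \cite{Mi}. If $\xi_0$ is invertible modulo $N$, the number of Gaussian primes $\varpi\equiv\xi_0$ in a polar box $\cC\subset\cS$ is
\[
\frac4{\pi\phi(N)}\int_{\cC}\frac{du}{\log|u|^2}+O(T\cL^{-A'})
\]
for every fixed $A'$, uniformly in the box. Only $O(\sqrt T)$ of these primes lie outside $\cP$. We sum over the boxes and classes and apply \eqref{integral}.
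\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
By Lemma \ref{model} and dyadic summation, it is enough to show that
\begin{equation}\label{primes}
\sum_\varpi\Psi(\varpi)\ll T\cL^{-2}\log U .
\end{equation}
We follow the sieve of \cite{DFI} and keep track of the error terms. We choose a generator for each ideal of $\Z[i]$, and let the divisors $d$, $e$ and the prime divisors below run over these generators. Put
\[
y=T^{1/3}/Z,\qquad y'=T^{1/2}/(ZU),\qquad S_d(x)=\sum_w\Psi(dw),
\]
where $w$ runs over the Gaussian integers all of whose prime factors have norm greater than $x$. Let $\epsilon_1=1$, let $\epsilon_d=-1$ if $d$ is a prime with $y<|d|^2\le y'$, and let $\epsilon_d=0$ otherwise. Note that $\sum|\epsilon_d|\,|d|^{-2}\ll1$.

Only products of at most three primes occur in $\sum_d\epsilon_dS_d(y)$. The primes have weight $1$. A product of two primes has weight $0$ unless both norms exceed $y'$. By the estimates of Chebyshev and Mertens, $\cS$ contains $O(T\cL^{-2}\log U)$ such exceptional products. In a product of three primes all the norms lie in $(y,2T/y^2]$, and there are $O(T\cL^{-3}\log^2Z)$ of these. As $\Psi$ is bounded,
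\begin{equation}\label{first}
\sum_\varpi\Psi(\varpi)=\sum_d\epsilon_dS_d(y)+O(T\cL^{-2}\log U).
\end{equation}

Next we lower $y$ to $Z$. Divide $(Z,y]$ into $O(\cL^6)$ intervals $(M,M']$ with $M'\le M(1+\cL^{-5})$. For each of them
\[
S_d(M)-S_d(M')=\sum_{M<|\varpi|^2\le M'}S_{d\varpi}(M')+O\big(T|d|^{-2}\cL^{-10}\big).
\]
The error counts the $w$ which have two prime factors, possibly equal, with norm in the interval. When multiplied by $\epsilon_d$ and summed over $d$, the first term on the right becomes a bilinear sum in the variables $\varpi$ and $dw$, with bounded coefficients. This is case (II) of Proposition \ref{bilinear}. Hence
\begin{equation}\label{second}
\sum_d\epsilon_dS_d(y)=\sum_d\epsilon_dS_d(Z)+O(T\cL^{-4}).
\end{equation}

Finally, $S_d(Z)=\sum_e\mu(e)\sum_w\Psi(dew)$, where $e$ runs over the squarefree products of primes of norm at most $Z$ and $w$ is now unrestricted. By Rankin's trick the terms with $|e|^2>U$ contribute
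\[
\ll\frac T{|d|^2}\,U^{-1/\log Z}\prod_{|\varpi|^2\le Z}\Big(1+\frac3{|\varpi|^2}\Big)\ll\frac{T(\log Z)^3}{|d|^2\cL^3}.
\]
The remaining terms with $d=1$ contribute $O(T\cL/L)$ by Lemma \ref{model}. In the other terms $z=de$ determines $d$ and $e$, and $y<|z|^2\le T^{1/2}/Z$. These form $O(\cL)$ sums covered by case (I) of Proposition \ref{bilinear}. Together with \eqref{first} and \eqref{second}, this proves \eqref{primes}.
\end{proof}

\section{The limit laws}

Theorem \ref{thC} reduces our problem to sums over all rows, where perturbation theory applies. Let
\[
\mathbf X(\gamma)=\Big(\Re\int_{z_0}^{\gamma z_0}f(z)\,dz,\ \Im\int_{z_0}^{\gamma z_0}f(z)\,dz\Big),\qquad
\chi_t(\gamma)=e^{it\cdot\mathbf X(\gamma)}\quad(t\in\R^2).
\]
As $f$ is cuspidal, the characters $\chi_t$ are trivial on parabolic elements. From now on constants may depend on $f$. The next lemma is standard (see \cite{PS,Ep,PR1,Co}), and we recall the argument.

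\begin{lemma}\label{allrows}
Let $\Gamma'$ have finite index in $\Gamma$, and let $\xi_0\in\cP$. Let $S(T,t)$ be the sum of $\chi_t(\gamma)$ over the vectors $\gamma\xi_0$, $\gamma\in\Gamma'$, with $|\gamma\xi_0|^2\le T$.
\begin{enumerate}
\item For $t$ near $0$ we have $S(T,t)=c(t)T^{s(t)}+O(T^{1-\delta'})$ with $\delta'>0$. Here $c$ and $s$ are smooth, $c(0)>0$, and $s(t)=1-\sigma^2|t|^2/2+O(|t|^3)$.
\item If $t$ stays in a compact set on which $\chi_t|_{\Gamma'}$ is never trivial, then $S(T,t)\ll T^{1-\delta'}$ for some $\delta'>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to normalization, $\sum\chi_t(\gamma)|\gamma\xi_0|^{-2s}$ is the value at $i$ of an Eisenstein series with character for $\Gamma'$. As in \cite[Section 2]{PR1}, replace the real and imaginary parts of $f\,dz$ by compactly supported cohomologous forms. The twisted Laplacians are then conjugate to an analytic family of nonnegative self-adjoint operators $\Delta_t$ on $L^2(\Gamma'\backslash\HH)$, which all agree near the cusps. Let $h_s$ be the function $y^s$, cut off smoothly high in the cusp in question. The conjugated series is
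\[
h_s-(\Delta_t-s(1-s))^{-1}k_s,\qquad k_s=(\Delta_t-s(1-s))h_s,
\]
and $k_s$ has compact support. So the series is meromorphic in $\Re s>1/2$, with poles only where $s(1-s)$ is an eigenvalue. By the resolvent bound and elliptic regularity it grows at most polynomially in $3/4\le\Re s\le2$ away from these points, locally uniformly in $t$.

The bottom of the spectrum of $\Delta_t$ is continuous in $t$, and it vanishes only if $\chi_t|_{\Gamma'}$ is trivial. Near $t=0$ it is a simple isolated eigenvalue, and both it and its eigenprojection are analytic in $t$. Its second variation is computed in \cite{PS,Ep}: the eigenvalue is
\[
|t|^2\norm f^2/\vol(\Gamma\backslash\HH)+O(|t|^3).
\]
The ratio $\norm f^2/\vol$ is the same for $\Gamma'$ as for $\Gamma$. This determines the pole $s(t)$ and shows that its residue is smooth in $t$. We now smooth the cutoff over a relative range $T^{-\beta}$, at a cost $O(T^{1-\beta})$, and move the Mellin integral a fixed distance to the left of $1$. For small $\beta>0$ this gives both claims.
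\end{proof}

If $\gamma\in\Gamma$ has lower row $(c,d)$, then $\gamma^{-1}$ maps $1\in\Z[i]$ to $d-ic$. Put $\Phi(d-ic)=\chi_t(\gamma)$, and let $\Phi$ vanish elsewhere. This function is admissible, with character $\overline{\chi_t}$, and the Gaussian primes of norm at most $T$ in its support correspond to $\cR(T)$. The points of the support with norm prime to $N$ form finitely many orbits of $\Gamma'=\Gamma\cap\Gamma(N)$. There is at least one such orbit, namely that of $1$.

Theorem \ref{thC} and Lemma \ref{allrows} with $t=0$ now give the asymptotic formula for $\#\cR(T)$. They also show that there is a $t_0>0$ such that, for $|t|\le t_0$,
\begin{equation}\label{charfun}
\mathbb E_T\,e^{it\cdot\mathbf X}=b(t)\,T^{s(t)-1}+O(\eps_T),\qquad \eps_T=\frac{(\log\cL)^2}{\cL},
\end{equation}
where $b$ is smooth and $b(0)=1$. (The function $s$ is even, by complex conjugation.) If $\Gamma=\Gamma_0(N)$, every lower row has norm prime to $N$, so we may take $\Gamma'=\Gamma$. In this case we also have
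\begin{equation}\label{away}
\mathbb E_T\,e^{it\cdot\mathbf X}\ll\eps_T
\end{equation}
uniformly on compact sets on which $\chi_t$ is never trivial.

\begin{proof}[Proof of Theorem \ref{thA}]
Let $\mathbf Y$ be a centred Gaussian vector with covariance $\sigma^2\cL$ times the identity. We first show that
\begin{equation}\label{BE}
\mathbb P_T(\mathbf X\in I_1\times I_2)=\mathbb P(\mathbf Y\in I_1\times I_2)+O(\cL^{-1/2})
\end{equation}
for all intervals $I_1$ and $I_2$. The function $\Im(z)|f(z)|$ is bounded, and each row in $\cR(T)$ belongs to some $\gamma\in\Gamma$ with $\norm\gamma^2\ll T$. Hence $\mathbf X\ll\cL$ on $\cR(T)$, and we may assume that the intervals have length $O(\cL)$.

Let $F_j^-\le1_{I_j}\le F_j^+$ be Selberg's functions with Fourier transform supported in $[-t_0/4,t_0/4]$; see \cite{Va}. They are uniformly bounded, they satisfy $\int(F_j^+-F_j^-)\ll1$, and their transforms are $O(\min(\cL,1/|t|))$. The indicator of $I_1\times I_2$ lies between
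\[
F^-=F_1^-\otimes F_2^++F_1^+\otimes F_2^--F_1^+\otimes F_2^+\qquad\text{and}\qquad F^+=F_1^+\otimes F_2^+ .
\]
We have $\mathbb E(F^+-F^-)(\mathbf Y)\ll\cL^{-1/2}$. The transforms of $F^\pm$ are supported in $|t|\le t_0/2$ and have $L^1$ norm $O(\log^2\cL)$.

Let $r(t)$ be the difference $b(t)T^{s(t)-1}-e^{-\sigma^2|t|^2\cL/2}$, multiplied by a fixed smooth cutoff which equals $1$ for $|t|\le t_0/2$ and vanishes for $|t|\ge t_0$. If $t_0$ is small enough, then $u\mapsto r(u/\sqrt\cL)$ and its derivatives of order at most $3$ are
\begin{equation}\label{rbound}
\ll\cL^{-1/2}e^{-\sigma^2|u|^2/8}.
\end{equation}
So the Fourier transform of $r$ has $L^1$ norm $O(\cL^{-1/2})$. By \eqref{charfun} and Fourier inversion,
\[
\mathbb E_TF^\pm(\mathbf X)-\mathbb EF^\pm(\mathbf Y)\ll\cL^{-1/2}+\eps_T\log^2\cL\ll\cL^{-1/2}.
\]
This proves \eqref{BE}.

Under the identification of $\R^2$ with $\C$ we have $\langle\gamma,f\rangle=-2\pi i\,\mathbf X(\gamma)$. Outside a set of probability $O(1/\cL)$ we have $\log(c^2+d^2)=\cL+O(\log\cL)$. Changing the endpoints of the sides of a rectangle by factors $1+O(\log\cL/\cL)$ changes its Gaussian measure by $O(\log\cL/\cL)$. So \eqref{BE} implies the theorem.
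\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
The symbol $X$ is the first coordinate of $\mathbf X$. Suppose that $e^{itX}$ is a nontrivial character of $\Gamma$ for $0<|t|\le t_1$. Then \eqref{charfun}, \eqref{rbound} and \eqref{away} give
\begin{equation}\label{L1}
\int_{-t_1}^{t_1}\Big|\mathbb E_T\,e^{itX}-e^{-\sigma^2t^2\cL/2}\Big|\,dt\ll_{t_1}\eps_T .
\end{equation}
In case (i) we take $t_1=\pi/\Omega$ and apply Fourier inversion on $\Omega\Z$.

In case (ii) every $t_1$ is allowed. We enclose $1_I$ between Selberg's functions with transform supported in $[-t_1,t_1]$, whose integrals are $|I|+O(1/t_1)$. Then \eqref{L1} gives
\[
\mathbb P_T(X\in x+I)=|I|\,g_T(x)+O(t_1^{-1}\cL^{-1/2})+O_{I,t_1}(\eps_T),
\]
uniformly in $x$. We let first $T$ and then $t_1$ tend to infinity.
\end{proof}

Every character of $H_1(X_0(N),\Z)$ has the form $\chi_t$ for a suitable cusp form $f$. So \eqref{away} also gives an analogue over the primes of the residual equidistribution theorems of \cite{CN,LS}.

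\begin{corollary}
Let $\Gamma=\Gamma_0(N)$ and fix $q\ge1$. As $(c,d)$ runs over $\cR(T)$, the class of $\gamma$ in $H_1(X_0(N),\Z/q\Z)$ is equidistributed, with error $O((\log\log T)^2/\log T)$.
\end{corollary}

\end{document}
```

Correction to the source above: in the sentence after equation (4.2), replace `$[\x,u]$, where $\x=\xi$` by `$[\xi,u]$`.
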